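\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[algo2e,linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\vec{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bk}{\bar\kappa}
\newcommand{\tO}{\tilde{O}}

\title{$M$-Matrix Scaling at the Cost of One Laplacian Solve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a symmetric $M$-matrix with $m$ nonzero entries and condition number $\kappa$ can be scaled to unit row and column sums, up to error $\eps$, in $\tO(m\log(\kappa/\eps))$ time and $\tO(\log(\kappa/\eps))$ parallel depth. This replaces the factor $\log^3\kappa\,\log(1/\eps)\log\log(1/\eps)$ of [Liu, Sidford, and Tu 2026] by a single logarithm. The number of Laplacian solves is doubly logarithmic in $\kappa$ and $1/\eps$. Conversely, a smaller power of either $\log\kappa$ or $\log(1/\eps)$ would give a Laplacian solver whose cost is sublinear in the number of digits requested. We also handle general marginals. Finally, we obtain near-linear time and poly-logarithmic depth for asymmetric $M$-matrices, with a poly-logarithmic dependence on the range of the scaling.
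\end{abstract}

\section{Introduction}

An \emph{$M$-matrix} is an invertible matrix with non-positive off-diagonal entries and an entry-wise nonnegative inverse. For a symmetric matrix with this sign pattern, the condition on the inverse is equivalent to positive definiteness~\cite{BP94}. In the \emph{symmetric $M$-matrix scaling} problem we are given such an $A\in\R^{d\times d}$ and seek a positive diagonal $X$ with $\norm{XAX\one-\one}_2\le\eps$.

For general positive semidefinite matrices, scaling captures linear programming~\cite{KK92}. Vladu~\cite{Vla25} showed that for $M$-matrices an interior point method needs only about $d^{1/3}$ iterations. Liu, Sidford, and Tu~\cite{LST26} then reduced the problem to $O(\log^2(d\kappa(A))+\log\log(1/\eps))$ linear systems in symmetric diagonally dominant (SDD) matrices. Their parallel depth, the best known to us, is\footnote{As in \cite{LST26}, $\tO(\cdot)$ hides only factors poly-logarithmic in $d$.}
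\[
 \tO\big(\log^3\kappa(A)\,\log(1/\eps)\log\log(1/\eps)\big),
\]
and their running time is $\nnz(A)$ times this quantity.

By comparison, a single SDD solve with accuracy $\eps/\kappa(A)$ takes $\tO(\nnz(A)\log(\kappa(A)/\eps))$ time. This leads us to ask: \emph{is scaling as cheap as one such solve, can it be cheaper, and is symmetry needed?}

\paragraph{Our Results.}
We allow arbitrary target marginals $r\in\R^d_{>0}$ and set $\chi=\norm{r}_1/\min_i r_i$. A vector $x\in\R^d_{>0}$ is an \emph{$\eps$-scaling} if $|XAX\one-r|\le\eps r$ entry-wise, where $X=\diag(x)$. For $r=\one$ we have $\chi=d$, and an $(\eps/\sqrt d)$-scaling meets the $\ell_2$ requirement above. Let $\bk$ be the least number such that $A\succeq\diag(A_{11},\dots,A_{dd})/\bk$. Then $1\le\bk\le\kappa(A)$, and $\bk$ is invariant under symmetric diagonal scaling.

\begin{theorem}\label{thm:main}
For every symmetric $M$-matrix $A$ and $r\in\R^d_{>0}$, an $\eps$-scaling can be computed with high probability in $\tO(\nnz(A)\log(\bk\chi/\eps))$ time and $\tO(\log(\bk\chi/\eps))$ parallel depth. In particular, $\norm{XAX\one-\one}_2\le\eps$ can be achieved in $\tO(\nnz(A)\log(\kappa(A)/\eps))$ time and $\tO(\log(\kappa(A)/\eps))$ depth.
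\end{theorem}

The theorem comes from a reduction in which the number of solves has an exponentially smaller dependence on the condition number than in \cite{LST26}. For SDD inputs this dependence disappears.

\begin{theorem}\label{thm:count}
Let $A$ be a symmetric $M$-matrix. The following hold with high probability, and every system solved has $O(\nnz(A))$ nonzero entries.
\begin{enumerate}
\item[(a)] Given $k\ge\max\{4,\bk\}$, an $\eps$-scaling can be computed with $O(\log d\cdot\log\log k+\log\log(\chi/\eps))$ SDD solves of accuracy $\eps/\poly(\chi,k)$.
\item[(b)] If $A$ is SDD, then $O(\log\log(\chi/\eps))$ solves suffice. Moreover, every entry of the exact scaling can be approximated within a factor $e^{\pm\eps}$ in $\tO(\nnz(A)\log(\chi/\eps))$ time and $\tO(\log(\chi/\eps))$ depth, regardless of the condition number.
\end{enumerate}
\end{theorem}

One would like to remove $\kappa(A)$ from Theorem~\ref{thm:main} altogether. We show that any polynomial improvement in either logarithm would improve Laplacian solving itself, even on unweighted graphs.

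\begin{theorem}\label{thm:converse}
Fix $\theta\in(0,1)$ and let $r=\one$. Suppose that for symmetric $M$-matrices either
\begin{enumerate}
\item[(a)] a $\frac12$-scaling can be computed in $\tO(\nnz(A)\log^\theta(2\kappa(A)))$ time, or
\item[(b)] an $\eps$-scaling can be computed in $\tO(\nnz(A)\log^\theta(1/\eps))$ time whenever $\kappa(A)\le\poly(d)$.
\end{enumerate}
Then linear systems in any SDD $M$-matrix $M$ with $\kappa(M)\le\poly(d)$ can be solved to accuracy $\eta$ in $\tO(\nnz(M)\log^\theta(1/\eta))$ time. The same reductions transfer the corresponding depth bounds, which omit the factor $\nnz$.
\end{theorem}

Our last result removes symmetry. For marginals $r,c\in\R^d_{>0}$, a pair $x,y\in\R^d_{>0}$ is an \emph{$\eps$-scaling} if $|XAY\one-r|\le\eps r$ and $|YA^\top X\one-c|\le\eps c$. Here $\chi$ is defined from the concatenation of $r$ and $c$.

\begin{theorem}\label{thm:asym}
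Let $A$ be any $M$-matrix that has an $(\eps/10)$-scaling $(\bar x,\bar y)$ with $\kappa(\bar X),\kappa(\bar Y)\le\Gamma$. Given $\Lambda\ge\kappa(A)\chi\Gamma/\eps$, an $\eps$-scaling can be computed with high probability in $\nnz(A)\polylog\Lambda$ time and $\polylog\Lambda$ parallel depth.
\end{theorem}

For symmetric $A$ and $r=c$, the hypothesis holds with $\Gamma=\sqrt{\chi\kappa(A)}$ by Lemma~\ref{lem:size}. Theorem~\ref{thm:asym} therefore extends the main theorem of \cite{LST26}, up to the exponents of the logarithms.

\paragraph{Additional Related Work.}
We draw on ideas from three areas.

\paragraph*{\normalfont\itshape Laplacian and $M$-Matrix Solvers.}
Near-linear time Laplacian solvers begin with \cite{ST04}, and parallel ones include \cite{PS14,KLP16,SZ23}. Daitch and Spielman~\cite{DS08} make a symmetric $M$-matrix SDD by repeatedly enlarging the set of dominant rows at random. They require a factorization $A=BB^\top$ with two nonzeros per column of $B$. The homotopy of \cite{AJSS19}, which \cite{LST26} uses, needs no factorization but makes $O(\log^2(d\kappa(A)))$ solves. We return to the outline of \cite{DS08} and dispense with the factorization.

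\paragraph*{\normalfont\itshape Scaling and Equilibration.}
Ruiz~\cite{Rui01} equilibrates a matrix by repeatedly dividing by the square roots of its row norms. Bradley and Murray~\cite{BM11} equilibrate using products with random vectors. We analyze a combination of the two. For nonnegative matrices, \cite{CMTV17,ALOW17} give near-linear time scaling algorithms that depend poly-logarithmically on the range of the scaling, as Theorem~\ref{thm:asym} does.

\paragraph*{\normalfont\itshape Newton's Method.}
Monotone convergence of Newton's method for convex or concave systems with $M$-matrix Jacobians is classical~\cite{OR70}. Our scalar rescaling of the iterates parallels the one used for the polar decomposition~\cite{BX08}. The contraction in Section~\ref{sec:asym} is a discrete analogue of an argument for quadratic backward stochastic differential equations~\cite{Tev08}. Newton steps for complementarity problems, which we do not treat, are studied in \cite{Vla25,MVV26}.

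\paragraph{Preliminaries.}
Operations on vectors and inequalities between them are entry-wise, and $\circ$ is the entry-wise product. For vectors $x,r,v$ we write $X,R,V$ for the associated diagonal matrices. We let $\kappa(A)=\norm{A}_2\norm{A^{-1}}_2$ and $\norm{u}_A=\sqrt{u^\top Au}$. Throughout, $K=A^{-1}$, $d\ge2$, and $\eps\le1/2$. We count operations on real numbers, including square roots, $\exp$, $\log$, and Gaussian samples. Time means total work. High probability means $1-d^{-C}$ for any desired constant $C$.

Let $A$ be a symmetric $M$-matrix. Its principal submatrices and Schur complements are symmetric $M$-matrices, and so is its sum with a nonnegative diagonal matrix~\cite{BP94}. If $A$ has unit diagonal then $A\preceq2I$, because $z^\top Az\le2\norm{z}_2^2-|z|^\top A|z|$. By the Cauchy--Schwarz inequality and the definition of $\bk$,
\begin{equation}\label{eq:cs}
 |u_i|\le\sqrt{K_{ii}}\norm{u}_A,\qquad |(Au)_i|\le\sqrt{A_{ii}}\norm{u}_A,\qquad 1\le A_{ii}K_{ii}\le\bk .
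\end{equation}

\emph{Solving $Mu=b$ to accuracy $\eta$} means finding $\tilde u$ with $\norm{\tilde u-u}_M\le\eta\norm{u}_M$. This notion is invariant under symmetric diagonal scaling. Hence, if we know $v>0$ with $Mv\ge0$, a solve in the symmetric $M$-matrix $M$ is one solve in the SDD matrix $VMV$.

\begin{fact}\label{fact:solve}
Let $L\ge2$. With high probability, $O(\log d\log L)$ consecutive solves in SDD $M$-matrices of dimension at most $d$ with $O(m)$ nonzeros, each to accuracy $e^{-O(L)}$, take $\tO(mL)$ time and $\tO(L)$ depth in total.
\end{fact}
\begin{proof}
An SDD $M$-matrix is a connected Laplacian with one vertex deleted. By \cite[Theorem 1.1]{SZ23}, one solve to accuracy $\eta$ takes $\tO(m\log(1/\eta))$ time and $\tO(\log(1/\eta))$ depth. If $L\le d^4$, there are only $O(\log^2d)$ solves. Otherwise we use Gaussian elimination, at total cost $O(d^3\log d\log L)=O(L)$.
\end{proof}

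\section{Technical Overview}

The exact scaling $x_*$ is the unique minimizer of $\frac12x^\top Ax-\sum_ir_i\log x_i$, and it satisfies $Ax_*=r/x_*$. The algorithm of \cite{LST26} first makes $A$ SDD and then follows a central path for $O(\log(d\kappa(A)))$ steps. We replace both stages.

\paragraph{Newton's Method Without a Path.}
Like \cite{Vla25,LST26}, we use that the inverse Hessian is nonnegative. However, we track the distance
\[
 \dist(x)=\norm{\log(x/x_*)}_\infty
\]
in place of a residual. If $\dist(x)\le t$, then a full Newton step lands between $x_*/\cosh t$ and $x_*$, however large $t$ is. This error is one-sided, so multiplying by a scalar reduces the distance to $\frac12\log\cosh t\le\min\{t/2,t^2/4\}$. Each step thus halves the \emph{logarithm} of the approximation ratio, until quadratic convergence takes over. For $r=\one$, one random solve gives a starting point at distance $O(\log d)$.

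\paragraph{Finding a Dominant Scaling.}
Suppose that a principal submatrix of $A$ has been made SDD. We can then multiply by the Schur complement $S$ on the remaining indices. If the diagonal of $S$ were roughly constant, most indices in a small random sample could be added to the dominant block. The difficulty is that these diagonal entries are unknown and may range over $[1/\bk,1]$. We show that $O(\log\log\bk)$ equilibration steps, each using two Gaussian vectors, bring them to constant size in expectation.

\paragraph{Asymmetric Matrices.}
Scaling $A$ is equivalent to scaling the nonnegative matrix $A^{-1}$. That matrix is dense, so we cannot afford to pass it to the algorithms of \cite{CMTV17,ALOW17}. We instead give a path-following method for nonnegative matrices that uses only gradients and linear systems in a regularized Hessian. These systems are equivalent to sparse asymmetric $M$-matrix systems, which we solve in parallel in Appendix~\ref{app:solver}.

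\paragraph{Limitations.}
Theorem~\ref{thm:converse} shows optimality relative to Laplacian solving and is not an unconditional lower bound. We also do not remove $\Gamma$ from Theorem~\ref{thm:asym}. To see the obstacle, let $B$ be the biadjacency matrix of a bipartite graph, and take $A=\left(\begin{smallmatrix}I&-B\\0&I\end{smallmatrix}\right)$, $r=(\one,2\cdot\one)$, and $c=(2\cdot\one,\one)$. Scaling $A$ amounts to making $B$ doubly stochastic, and doing so to accuracy $1/\poly(d)$ decides whether the graph has a perfect matching~\cite{LSW98}. A bound free of $\Gamma$ would decide this in near-linear time and poly-logarithmic depth.

\section{Symmetric $M$-Matrix Scaling}

Section~\ref{sec:newton} treats SDD inputs. Section~\ref{sec:dominant} reduces the general case to this one and proves Theorems~\ref{thm:main} and~\ref{thm:count}.

\subsection{The Rescaled Newton Algorithm}\label{sec:newton}

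Let $H(x)=A+RX^{-2}$ be the Hessian of the objective. A Newton step takes $x$ to $N(x)=2H(x)^{-1}(r/x)$. Algorithm~\ref{alg:newton} maintains a bound $t\ge\dist(x)$. Its last solve converts a small distance into a small error in the marginals.

\begin{algorithm2e}[ht]
\caption{\textsc{RescaledNewton}$(A,r,\eps)$}\label{alg:newton}
\KwIn{An SDD $M$-matrix $A$, marginals $r$, and an accuracy $\eps$.}
\KwOut{An $\eps$-scaling of $A$.}
Obtain $x$ and $t$ from Lemma~\ref{lem:start}, and set $\gamma\gets\eps/8$ and $\eta\gets\gamma e^{-3t}/(16\sqrt\chi)$\;
\While{$t>\gamma$}{
 Solve $H(x)y=2r/x$ to accuracy $\eta$, obtaining $\tilde y$\;
 $x\gets\sqrt{\cosh t}\cdot\tilde y$ and then $t\gets\frac12\log\cosh t+\gamma/4$\;
}
$\hat\kappa\gets\max_i2A_{ii}x_i^2/r_i$\;
\Return a solution of $Ay=r/x$ of accuracy $\eps/(12\chi\sqrt{\hat\kappa})$\;
\end{algorithm2e}

We begin by locating $x_*$ and finding a starting point.

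\begin{lemma}\label{lem:size}
For every symmetric $M$-matrix and every $i$, we have $r_iK_{ii}\le (x_*)_i^2\le\norm{r}_1K_{ii}$.
\end{lemma}
\begin{proof}
The lower bound follows from $x_*=K(r/x_*)$ and $K\ge0$. The upper bound follows from \eqref{eq:cs}, since $\norm{x_*}_A^2=\norm{r}_1$.
\end{proof}

\begin{lemma}\label{lem:start}
If $A$ is SDD, one solve of accuracy $1/\poly(d)$ yields $x$ and $t=O(\log\chi)$ such that $\dist(x)\le t$ with high probability.
\end{lemma}
\begin{proof}
We estimate $K_{ii}$ by a random projection, as in \cite{SS08}. Write $A=BB^\top$, where $B$ has the columns $\sqrt{-A_{ij}}(e_i-e_j)$ for $i<j$ with $A_{ij}\neq0$ and the columns $\sqrt{(A\one)_i}\,e_i$. For a standard Gaussian vector $\xi$, let $z=KB\xi$. Then $z_i$ is a centered Gaussian of variance $K_{ii}$, and $\norm{z}_A\le\norm{\xi}_2$.

Let $s$ be a large power of $d$. Except with probability $2d/s+d^2/s^2$, we have $\norm{\xi}_2\le s$ and $|z_i|\ge2\sqrt{K_{ii}}/s$ for all $i$. By \eqref{eq:cs}, a solution $\tilde z$ of accuracy $s^{-2}$ then satisfies $1/s\le|\tilde z_i|/\sqrt{K_{ii}}\le2s$. By Lemma~\ref{lem:size} we may take $x=\sqrt r\circ|\tilde z|$ and $t=\log(2s\sqrt\chi)$.
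\end{proof}

The next lemma is the source of the doubly logarithmic rate.

\begin{lemma}\label{lem:cosh}
If $\dist(x)\le t$, then $x_*/\cosh t\le N(x)\le x_*$.
\end{lemma}
\begin{proof}
Since $Ax_*=r/x_*$,
\[
 H(x)x_*=\frac{r}{x_*}+\frac{r\circ x_*}{x^2}=\frac{2r}{x}\circ\cosh\Big(\log\frac{x}{x_*}\Big).
\]
Thus $2r/x\le H(x)x_*\le\cosh t\cdot2r/x$. Multiplying by the nonnegative matrix $H(x)^{-1}$ gives $N(x)\le x_*\le\cosh t\cdot N(x)$.
\end{proof}

\begin{theorem}\label{thm:newton}
With high probability, the loop of Algorithm~\ref{alg:newton} makes $O(\log\log(\chi/\eps))$ SDD solves of accuracy $\eps/\poly(\chi)$ and ends with $\dist(x)\le\eps/8$. The last solve has accuracy $\eps/\poly(\chi,\bk)$ and returns an $\eps$-scaling.
\end{theorem}
\begin{proof}
Every $H(x)$ is SDD because $A$ is. We have $\log\cosh t\le\min\{t,t^2/2\}$. So an iteration replaces $t$ by at most $3t/4$, and also by at most $\max\{t^2,\gamma\}/2$. Since $t=O(\log\chi)$ initially, this gives the number of iterations and the bound on $\eta$.

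We next show that $\dist(x)\le t$ is preserved. Let $y=N(x)$ and $H=H(x)$. Lemma~\ref{lem:cosh} gives $e^{-2t}x\le y\le e^tx$, so $\norm{y}_H^2=2\sum_ir_iy_i/x_i\le2e^t\norm{r}_1$. Since $H\succeq RX^{-2}$ and $t$ never increases,
\[
 \frac{|\tilde y_i-y_i|}{y_i}\le\frac{x_i}{y_i}\cdot\frac{\norm{\tilde y-y}_H}{\sqrt{r_i}}\le\eta\sqrt{2\chi}\,e^{5t/2}\le\frac\gamma8 .
\]
Hence $\tilde y>0$ and $\norm{\log(\tilde y/y)}_\infty\le\gamma/4$. Lemma~\ref{lem:cosh} also gives $\dist(\sqrt{\cosh t}\cdot y)\le\frac12\log\cosh t$, and the invariant follows.

For the last solve, let $y=K(r/x)$, let $\tilde y$ be the output, and let $\eta'$ be the accuracy. Since $K\ge0$ and $\dist(x)\le\gamma$, we have $\dist(y)\le\gamma$. Therefore $y\circ Ay=r\circ y/x$ is within $\eps r/2$ of $r$, and $\norm{y}_A^2\le2\norm{r}_1$. Lemma~\ref{lem:size} shows that $\max_iA_{ii}K_{ii}\le\hat\kappa\le4\chi\bk$. By \eqref{eq:cs}, $|u_i(Au')_i|\le\sqrt{\hat\kappa}\norm{u}_A\norm{u'}_A$ for all $u,u'$, and so
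\[
 |\tilde y_i(A\tilde y)_i-y_i(Ay)_i|\le3\eta'\sqrt{\hat\kappa}\,\norm{y}_A^2\le\eps r_i/2 .
\]
Finally, $|\tilde y_i-y_i|\le\eta'\sqrt{2K_{ii}\norm{r}_1}\le\eta'\sqrt{2\chi}\,(x_*)_i<y_i$, so $\tilde y>0$.
\end{proof}

\subsection{Making the Matrix Diagonally Dominant}\label{sec:dominant}

We now find $v>0$ with $Av>0$. After a diagonal scaling, we may assume that $A$ has unit diagonal and $I/k\preceq A\preceq2I$, where $k\ge\max\{4,\bk\}$. Fix
\[
 \sigma=\frac1{144},\qquad q=\frac\sigma{48},\qquad\beta=\frac{\sigma}{16k^{3/2}\sqrt d},\qquad\eta=\frac{\sigma}{160k^2d},\qquad\zeta=2k\eta .
\]
Algorithm~\ref{alg:dominant} maintains a set $F$ and a vector $v\in\R^F_{>0}$ with $A_{FF}v>0$, so a solve in $A_{FF}$ is an SDD solve. All solves have accuracy $\eta$.

Let $C=[d]\setminus F$ and $S=A_{CC}-A_{CF}A_{FF}^{-1}A_{FC}$, so that $1/k\le S_{ii}\le1$. We never form $S$. For all $u\in\R^C$ and $e\in\R^F$ we have
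\begin{equation}\label{eq:blocks}
 \norm{A_{FF}^{-1}A_{FC}u}_{A_{FF}}\le\sqrt2\norm{u}_2\quad\text{and}\quad\norm{A_{[d],F}\,e}_2\le\sqrt2\norm{e}_{A_{FF}} .
\end{equation}
Hence, for $x\in[1,\sqrt k]^C$, one solve computes $XSXu$ with $\ell_2$ error at most $\zeta\norm{u}_2$.

\begin{algorithm2e}[ht]
\caption{\textsc{MakeDominant}$(A,k)$}\label{alg:dominant}
\KwIn{A symmetric $M$-matrix $A\succeq I/k$ with unit diagonal.}
\KwOut{A vector $v>0$ with $Av>0$.}
$F\gets\emptyset$\;
\While{$F\ne[d]$}{
 $x\gets\one\in\R^C$\;
 \For{$\lceil\log_2\log_2k\rceil$ steps}{
  Draw a standard Gaussian matrix $G\in\R^{C\times2}$ and compute $XSXG$ approximately\;
  $\nu_i\gets(\ell_2\text{-norm of row $i$ of the result})+\zeta\norm{G}_{\mathrm{Frob}}$ for $i\in C$\;
  $x_i\gets$ the point of $[1,\sqrt k]$ closest to $x_i/\sqrt{\nu_i}$ for $i\in C$\;
 }
 Put each $i\in C$ into $J_0$ independently with probability $q$\;
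 $J\gets\{i\in J_0:\text{the computed value of }(XSX\one_{J_0})_i\text{ is at least }\sigma/2\}$\;
 $u\gets X\one_J$, and solve $A_{FF}w=\beta\one-A_{FC}u$, obtaining $\tilde w$\;
 $v\gets(\tilde w,u_J)$ and $F\gets F\cup J$\;
}
\Return $v$\;
\end{algorithm2e}

We analyze one round of the while loop, conditioned on the earlier rounds. Write $T=XSX$ and $\tau_i=T_{ii}$.

\begin{lemma}\label{lem:equil}
After the for loop, $\E[\tau_i]\le3$ and $\E[1/\tau_i]\le72$ for every $i\in C$.
\end{lemma}
\begin{proof}
We show that after $j$ steps, $\E[\tau_i]\le3$ and $\E[1/\tau_i]\le b_j:=36k^{2^{-j}}$ for all $i$. This holds for $j=0$.

Consider a step. Conditioned on $T$, row $i$ of $TG$ has norm $g_i\norm{Te_i}_2$, where $g_i$ is the length of a standard Gaussian vector in $\R^2$. Thus $\E[g_i]=\E[1/g_i]=\sqrt{\pi/2}$, and
\[
 g_i\norm{Te_i}_2\le\nu_i\le g_i\norm{Te_i}_2+2\zeta\norm{G}_{\mathrm{Frob}} .
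\]
The interval $[1,\sqrt k]$ contains $S_{ii}^{-1/2}$, so the new diagonal entry $\tau_i'$ lies between $1$ and $\tau_i/\nu_i$. Since $\norm{Te_i}_2\ge\tau_i$, we get $\E[\tau_i']\le1+\E[1/g_i]\le3$.

Let $P$ be $S$ rescaled to unit diagonal. Then $\norm{Te_i}_2^2=\tau_i\sum_lP_{il}^2\tau_l$. Also $\sum_lP_{il}^2=(P^2)_{ii}\le2$, because $0\preceq P\preceq2I$. By Cauchy--Schwarz,
\[
 \E\frac{\norm{Te_i}_2}{\tau_i}\le\Big(\E[1/\tau_i]\cdot\sum_lP_{il}^2\,\E[\tau_l]\Big)^{1/2}\le\sqrt{6b_j}.
\]
Using $\tau_i\ge1/k$, we conclude that $\E[1/\tau_i']\le1+\sqrt{3\pi b_j}+2\zeta k\sqrt{2d}\le6\sqrt{b_j}=b_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:round}
In every round, $\E|J|\ge q|C|/4$, and the invariant $v>0$, $A_{FF}v>0$ is preserved.
\end{lemma}
\begin{proof}
The entries of $T\one_{J_0}$ are computed with error at most $\zeta\sqrt d\le\sigma/4$. Thus $J$ contains every $i\in J_0$ with $\tau_i\ge\sigma$ and $\sum_{j\in J_0\setminus\{i\}}|T_{ij}|\le\sigma/4$. By Lemma~\ref{lem:equil} and Markov's inequality, $\Pr[\tau_i\ge\sigma]\ge1/2$. Since $\one^\top T\one\ge0$, we have $\sum_{i\ne j}|T_{ij}|\le\sum_i\tau_i$. Therefore
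\[
 \E|J|\ge\frac{q|C|}2-\frac4\sigma\cdot q^2\cdot3|C|=\frac{q|C|}4 .
\]

For $i\in J$, the signs of the off-diagonal entries give $(T\one_J)_i\ge(T\one_{J_0})_i\ge\sigma/4$. Hence $(Su)_i\ge\sigma/(4\sqrt k)$. Let $A'$ be the principal submatrix on $F\cup J$. For the exact solution $w$, the vector $A'(w,u_J)$ equals $\beta$ on $F$. At $i\in J$ it equals
\[
 (Su)_i+\beta(A_{CF}A_{FF}^{-1}\one)_i\ge\frac{\sigma}{4\sqrt k}-2\beta k\sqrt d\ge\beta .
\]
By \eqref{eq:blocks}, $\norm{w}_{A_{FF}}\le3\sqrt{kd}$, and replacing $w$ by $\tilde w$ changes each entry by at most $3\eta\sqrt{2kd}<\beta/2$. So $A'v>0$, and $v>0$ follows because $A'$ is an $M$-matrix.
\end{proof}

We can now combine the two algorithms.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Part (b) follows from Lemma~\ref{lem:start}, Theorem~\ref{thm:newton}, and Fact~\ref{fact:solve} with $L=\log_2(\chi/\eps)$. To approximate $x_*$ we return $x$ and skip the last solve.

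For (a), Lemma~\ref{lem:round} shows that $\E|C|$ shrinks by a factor $1-q/4$ per round. Hence Algorithm~\ref{alg:dominant} ends within $O(\log d)$ rounds with high probability, and each round makes $O(\log\log k)$ solves. We then run Algorithm~\ref{alg:newton} on the SDD matrix $VAV$, which has the same $\bk$ as $A$, and multiply its output by $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Between solves, both algorithms use $O(\nnz(A))$ time and $O(\log d)$ depth. As $\bk$ is unknown, we run Algorithm~\ref{alg:dominant} with $k=2^{2^j}$ for $j=1,2,\dots$. We abandon a run if it exceeds its $O(\log d)$ rounds or violates the invariant, which is checked after each round. The first run with $k\ge\bk$ succeeds with high probability. By Fact~\ref{fact:solve}, run $j$ takes $\tO(2^j\nnz(A))$ time and $\tO(2^j)$ depth, and the sum of $2^j$ over these runs is $O(\log(2\bk))$. Algorithm~\ref{alg:newton} needs no bound on $\bk$. Its cost follows from Fact~\ref{fact:solve} with $L=\log_2(\bk\chi/\eps)$.
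\end{proof}

\section{Reducing Linear Systems to Scaling}

We give two reductions. The first borders $M$ to make it nearly singular, so that even a crude scaling nearly solves the system. The second differentiates the scaling with respect to the diagonal of the matrix.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Normalize $I/k\preceq M\preceq I$ with $k=\poly(d)$. By linearity it suffices to treat right-hand sides with $\one\le b\le3\cdot\one$, and to find $u$ with $\norm{Mu-b}_\infty\le\eta/\poly(d)$. Scalings can be verified in linear time, so a randomized call that fails can be repeated.

(a) Let $z=M^{-1}b$ and $t_*=b^\top z$. We have $z\ge\one$, since $M^{-1}\ge0$ has diagonal entries at least $1$. Let $\Delta_j=2^{-2^j}/(2k)$, so that $\Delta_{j+1}=2k\Delta_j^2$. We maintain a number $t_j$ with $t_j-t_*\in[\Delta_j/2,\Delta_j]$. One ordinary solve of accuracy $1/\poly(d)$ provides $t_0$. Consider
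\[
 A_j=\begin{pmatrix}M&-b\\-b^\top&t_j\end{pmatrix},\qquad
 A_j^{-1}=\begin{pmatrix}M^{-1}&0\\0&0\end{pmatrix}+\frac1{t_j-t_*}\begin{pmatrix}z\\1\end{pmatrix}\begin{pmatrix}z\\1\end{pmatrix}^{\!\top}.
\]
This is a symmetric $M$-matrix with $\kappa(A_j)\le\poly(d)\,2^{2^j}$. Compute a $\frac12$-scaling and divide it by its last entry. The resulting vector $(u,1)$ satisfies $A_j(u,1)\ge0$, that is, $g:=Mu-b\ge0$ and $b^\top u\le t_j$. Hence
\[
 \norm{g}_1\le z^\top g=b^\top u-t_*\le\Delta_j .
\]
Set $t_{j+1}=2b^\top u-u^\top Mu+\Delta_{j+1}$. Then $t_{j+1}-t_*=\Delta_{j+1}-g^\top M^{-1}g\in[\Delta_{j+1}/2,\Delta_{j+1}]$, as required. We can stop at some $j$ with $2^j=O(\log(d/\eta))$. Call $j$ takes $\tO(2^{\theta j}\nnz(M))$ time, and these costs form a geometric series. The depths sum in the same way.

(b) Let $\delta=\eta/\poly(d)\le1/10$. Compute a $\delta^2$-scaling $x$ of $M$. Then $x_i^2\ge x_i(Mx)_i\ge1/2$ and $\norm{x}_2^2\le k\,x^\top Mx\le2kd$. Let
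\[
 B=XMX,\qquad c=Xb/\norm{Xb}_\infty,\qquad A=2B-I-\delta\diag(c).
\]
We have $A\one=\one-\delta c+O(\delta^2)$, and its entries lie in $[1-2\delta,1+2\delta]$. So $A$ is an SDD $M$-matrix with $\kappa(A)\le\poly(d)$.

Compute a $\delta^2$-scaling $y=\one+h$ of $A$. At a largest entry of $y$ we have $(Ay)_i\ge y_i(A\one)_i$, and the reverse holds at a smallest entry. It follows that $\norm{h}_\infty=O(\delta)$. We now expand $Ay$ in two ways, with entry-wise error terms:
\[
 Ay=\frac{\one+O(\delta^2)}{y}=\one-h+O(\delta^2),\qquad Ay=A\one+Ah=\one-\delta c+2Bh-h+O(\delta^2).
\]
Thus $2Bh=\delta c+O(\delta^2)$, and $u=2\norm{Xb}_\infty Xh/\delta$ satisfies $\norm{Mu-b}_\infty\le\delta\cdot\poly(d)$.
\end{proof}

\section{Asymmetric $M$-Matrix Scaling}\label{sec:asym}

In this section we prove Theorem~\ref{thm:asym}. Let $w=(r,c)\in\R^{2d}$, and normalize so that $\norm{A}_\infty=1$ and $\min_aw_a=1$. For $z=(p,q)\in\R^{2d}$ define
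\[
 \Phi(z)=\sum_{i,j}K_{ji}e^{p_i-q_j}-r^\top p+c^\top q,\qquad x=K^\top e^{-q},\qquad y=Ke^p .
\]
This is the usual convex potential for scaling the nonnegative matrix $K^\top$. Its Hessian is the Laplacian of the bipartite graph with edge weights $\Omega_{ij}=K_{ji}e^{p_i-q_j}$, and
\[
 \nabla\Phi(z)=\big(x\circ Ay-r,\ c-y\circ A^\top x\big).
\]
So $(x,y)$ is an $\eps$-scaling of $A$ exactly when $|\nabla\Phi(z)|\le\eps w$.

The promised pair corresponds to $\bar z=(\log(A\bar y),-\log(A^\top\bar x))$, which has $|\nabla\Phi(\bar z)|\le\eps w/10$. Multiplying $\bar x$ and dividing $\bar y$ by the same scalar, we may assume $\norm{\bar x}_\infty=1$. The entries of $A\bar y$ are within a factor $2$ of those of $r/\bar x$, so they lie between $\Lambda^{-O(1)}$ and $\Lambda^{O(1)}$. The same then holds for $\norm{\bar y}_2$, for the entries of $\bar y$, and for those of $A^\top\bar x$. Hence $\norm{\bar z}_\infty\le\rho$ for a known $\rho=O(\log\Lambda)$ with $\rho\ge1$.

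We follow the minimizers $z_\mu$ of $\Psi_\mu(z)=\Phi(z)+\frac\mu2\sum_aw_az_a^2$ down to $\mu_{\min}=\eps/(10\rho)$. First we show that this path stays bounded.

\begin{lemma}\label{lem:bounded}
If $\mu\ge\mu_{\min}$, then $\norm{z_\mu}_\infty\le3\rho$.
\end{lemma}
\begin{proof}
We have $\nabla\Phi(z_\mu)-\nabla\Phi(\bar z)=\bar L(z_\mu-\bar z)$, where the averaged Hessian $\bar L$ is a Laplacian. At an index $a$ that maximizes $z_\mu-\bar z$, this vector is nonnegative, so $-\mu w_a(z_\mu)_a\ge-\eps w_a/10$. Thus $(z_\mu)_a\le\rho$, and therefore $z_\mu-\bar z\le2\rho\one$. The lower bound is symmetric.
\end{proof}

To return to the path, we take Newton steps with a fixed Hessian. These contract in a norm adapted to that Hessian.

\begin{lemma}\label{lem:center}
Suppose $|\nabla\Psi_\mu(z)|\le\mu w/16$, and let $H=\nabla^2\Psi_\mu(z)$. Define the norm $\norm{h}_*=\big\lVert H^{-1}|Hh|\big\rVert_\infty$, which is at least $\norm{h}_\infty$. On the ball $\norm{h}_*\le1/8$, the map $T(h)=h-H^{-1}\nabla\Psi_\mu(z+h)$ is $\frac12$-Lipschitz in this norm and satisfies $\norm{T(h)}_*\le3/32$.
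\end{lemma}
\begin{proof}
The matrix $H$ is a Laplacian, with edge weights $\omega_{ab}$ say, plus $\mu\diag(w)$. So $H^{-1}\ge0$ and $H\one=\mu w$, which gives $\norm{T(0)}_*\le1/16$. Let $\mathcal Q(h)_a=\sum_b\omega_{ab}(h_a-h_b)^2$. Direct expansion gives $2h\circ Hh-H(h^2)=\mathcal Q(h)+\mu w\circ h^2$. Consequently,
\begin{equation}\label{eq:carre}
 H^{-1}\mathcal Q(h)\le2H^{-1}(h\circ Hh)\le2\norm{h}_*^2\,\one .
\end{equation}
Write $\nabla\Psi_\mu(z+h)=\nabla\Psi_\mu(z)+Hh+\mathcal N(h)$, so that $T(h)=T(0)-H^{-1}\mathcal N(h)$. An edge from $i$ on the $p$-side to $j$ on the $q$-side contributes $\pm\omega_{ij}\psi(h_i-h_j)$ to $\mathcal N(h)$ at its two ends, where $\psi(s)=e^s-1-s$. For $|s|,|s'|\le1$ we have $|\psi(s)-\psi(s')|\le(|s|+|s'|)|s-s'|$. For $h,h'$ in the ball, Cauchy--Schwarz now gives, entry-wise,
\[
 H^{-1}|\mathcal N(h)-\mathcal N(h')|\le\Big(\sqrt{H^{-1}\mathcal Q(h)}+\sqrt{H^{-1}\mathcal Q(h')}\Big)\circ\sqrt{H^{-1}\mathcal Q(h-h')} .
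\]
By \eqref{eq:carre}, $\norm{T(h)-T(h')}_*\le2(\norm{h}_*+\norm{h'}_*)\norm{h-h'}_*$. This proves the Lipschitz bound, and taking $h'=0$ proves the other claim.
\end{proof}

We also need a parallel solver for asymmetric systems. Its proof is deferred to Appendix~\ref{app:solver}.

\begin{lemma}\label{lem:solver}
Let $M$ be an $n\times n$ $M$-matrix and let $\Lambda\ge\max\{n,\norm{M}_2,\norm{M^{-1}}_2\}$. Given $b$, a vector $u$ with $\norm{u-M^{-1}b}_2\le\norm{b}_2/\Lambda$ can be computed with high probability in $\nnz(M)\polylog\Lambda$ time and $\polylog\Lambda$ depth.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $\zeta=\eps/(4000\rho)$. Under the hypothesis of Lemma~\ref{lem:center}, $T$ has a fixed point in the ball, and it must be $z_\mu-z$. To \emph{center} $z$, we iterate $T$ from $h=0$ for $\lceil\log_2(1/\zeta)\rceil$ steps, each with error at most $\zeta/4$ in $\norm{\cdot}_*$, and add the result to $z$. The iterates stay in the ball, and the new point satisfies $\norm{z-z_\mu}_\infty\le\zeta$.

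We start at $z=0$ with $\mu=\Lambda^{O(1)}$ large enough for Lemma~\ref{lem:center} to apply. We then alternate between centering and replacing $\mu$ by $\mu'=\max\{\mu_{\min},(1-\frac1{100\rho})\mu\}$. After centering, Lemma~\ref{lem:bounded} gives $\norm{z}_\infty\le4\rho$. At $z_\mu$ the weighted degree of index $a$ is at most $(1+3\rho\mu)w_a$, and each edge weight at $z$ differs by a factor at most $e^{2\zeta}$. Hence
\[
 |\nabla\Psi_\mu(z)|\le\big(3\zeta(1+3\rho\mu)+\mu\zeta\big)w\le\frac{\mu w}{100},
 \qquad
 |\nabla\Psi_{\mu'}(z)|\le\frac{\mu w}{100}+\frac{4\mu w}{100}\le\frac{\mu'w}{16}.
\]
So the next centering is valid. After $O(\log^2\Lambda)$ centerings we have $\mu=\mu_{\min}$, and $|\nabla\Phi(z)|\le\mu_{\min}(4\rho+\frac1{100})w\le\eps w/2$.

It remains to implement $T$. Gradients and the diagonal of $H$ are obtained from solves in $A$ and $A^\top$. To solve in the dense matrix $H$, write
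\[
 H=\begin{pmatrix}D_1&-\Omega\\-\Omega^\top&D_2\end{pmatrix},\qquad
 M:=\begin{pmatrix}\Omega^{-1}&0\\0&\Omega^{-\top}\end{pmatrix}H=\begin{pmatrix}\Omega^{-1}D_1&-I\\-I&\Omega^{-\top}D_2\end{pmatrix}.
\]
Here $D_1,D_2$ are positive diagonal matrices and $\Omega^{-1}=\diag(e^q)A^\top\diag(e^{-p})$. So $M$ has $O(\nnz(A))$ nonzeros and non-positive off-diagonal entries. It is an $M$-matrix because $M^{-1}=H^{-1}\diag(\Omega,\Omega^\top)\ge0$. A solve in $H$ is thus one sparse multiplication and one solve in $M$.

All points visited have $\ell_\infty$-norm $O(\rho)$. Hence $A,\Omega,H,M$ and their inverses have norms $\Lambda^{O(1)}$, and $\norm{h}_*\le\Lambda^{O(1)}\norm{h}_2$. Apply Lemma~\ref{lem:solver} with $\Lambda^C$ in place of $\Lambda$, for a large constant $C$. The computed $D_1,D_2$ then leave the row sums of $H$ positive, so the computed $M$ is still an $M$-matrix. The errors in $T$ and in the final $x,y$ are $\Lambda^{O(1)-C}$, while the entries of $x,y$ are at least $e^{-4\rho}$. The output is therefore an $\eps$-scaling, found with $O(\log^3\Lambda)$ solves.
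\end{proof}

\begin{thebibliography}{CMTV17}\small
\bibitem[AJSS19]{AJSS19} A.~Ahmadinejad, A.~Jambulapati, A.~Saberi, and A.~Sidford. Perron--Frobenius theory in nearly linear time: positive eigenvectors, M-matrices, graph kernels, and other applications. SODA 2019.
\bibitem[AKM+20]{AKM20} A.~Ahmadinejad, J.~Kelner, J.~Murtagh, J.~Peebles, A.~Sidford, and S.~Vadhan. High-precision estimation of random walks in small space. FOCS 2020.
\bibitem[ALOW17]{ALOW17} Z.~Allen-Zhu, Y.~Li, R.~Oliveira, and A.~Wigderson. Much faster algorithms for matrix scaling. FOCS 2017.
\bibitem[APP+23]{APP23} A.~Ahmadinejad, J.~Peebles, E.~Pyne, A.~Sidford, and S.~Vadhan. Singular value approximation and sparsifying random walks on directed graphs. FOCS 2023.
\bibitem[BM11]{BM11} A.~Bradley and W.~Murray. Matrix-free approximate equilibration. arXiv:1110.2805.
\bibitem[BP94]{BP94} A.~Berman and R.~Plemmons. \emph{Nonnegative Matrices in the Mathematical Sciences}. SIAM, 1994.
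\bibitem[BX08]{BX08} R.~Byers and H.~Xu. A new scaling for Newton's iteration for the polar decomposition and its backward stability. \emph{SIAM J. Matrix Anal. Appl.} 30, 2008.
\bibitem[CKK+18]{CKK18} M.~Cohen, J.~Kelner, R.~Kyng, J.~Peebles, R.~Peng, A.~Rao, and A.~Sidford. Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations. FOCS 2018.
\bibitem[CKP+17]{CKP17} M.~Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~Rao, A.~Sidford, and A.~Vladu. Almost-linear-time algorithms for Markov chains and new spectral primitives for directed graphs. STOC 2017.
\bibitem[CMPS24]{CMPS24} D.~Chen, S.~Meierhans, M.~Probst Gutenberg, and T.~Saranurak. Parallel and distributed expander decomposition: simple, fast, and near-optimal. arXiv:2410.13451.
\bibitem[CMTV17]{CMTV17} M.~Cohen, A.~Madry, D.~Tsipras, and A.~Vladu. Matrix scaling and balancing via box constrained Newton's method and interior point methods. FOCS 2017.
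\bibitem[DS08]{DS08} S.~Daitch and D.~Spielman. Faster approximate lossy generalized flow via interior point algorithms. STOC 2008.
\bibitem[KK92]{KK92} L.~Khachiyan and B.~Kalantari. Diagonal matrix scaling and linear programming. \emph{SIAM J. Optim.} 2, 1992.
\bibitem[KLP+16]{KLP16} R.~Kyng, Y.~T.~Lee, R.~Peng, S.~Sachdeva, and D.~Spielman. Sparsified Cholesky and multigrid solvers for connection Laplacians. STOC 2016.
\bibitem[LST26]{LST26} C.-H.~Liu, A.~Sidford, and T.-W.~Tu. Near-optimal parallel $M$-matrix scaling. arXiv:2610.22302.
\bibitem[LSW98]{LSW98} N.~Linial, A.~Samorodnitsky, and A.~Wigderson. A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents. STOC 1998.
\bibitem[MVV26]{MVV26} H.~Ma, L.~V\'egh, and A.~Vladu. Newton steps are faster for linear complementarity problems. arXiv:2611.07815.
\bibitem[OR70]{OR70} J.~Ortega and W.~Rheinboldt. \emph{Iterative Solution of Nonlinear Equations in Several Variables}. Academic Press, 1970.
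\bibitem[PS14]{PS14} R.~Peng and D.~Spielman. An efficient parallel solver for SDD linear systems. STOC 2014.
\bibitem[Rui01]{Rui01} D.~Ruiz. A scaling algorithm to equilibrate both rows and columns norms in matrices. Technical Report RAL-TR-2001-034, 2001.
\bibitem[SS08]{SS08} D.~Spielman and N.~Srivastava. Graph sparsification by effective resistances. STOC 2008.
\bibitem[ST04]{ST04} D.~Spielman and S.-H.~Teng. Nearly-linear time algorithms for graph partitioning, graph sparsification, and solving linear systems. STOC 2004.
\bibitem[SZ23]{SZ23} S.~Sachdeva and Y.~Zhao. A simple and efficient parallel Laplacian solver. SPAA 2023.
\bibitem[Tev08]{Tev08} R.~Tevzadze. Solvability of backward stochastic differential equations with quadratic growth. \emph{Stochastic Process. Appl.} 118, 2008.
\bibitem[Vla25]{Vla25} A.~Vladu. Breaking the barrier of self-concordant barriers: faster interior point methods for M-matrices. STOC 2025.
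\end{thebibliography}

\appendix

\section{A Parallel Solver for Asymmetric $M$-Matrices}\label{app:solver}

Here we prove Lemma~\ref{lem:solver}, which is used only for Theorem~\ref{thm:asym}. Its time bound is known~\cite{AJSS19,CKK18}. We know of no reference for the depth bound, so we give a proof. It combines the squaring recursion of \cite{PS14}, the singular value approximation of \cite{APP23}, the cycle lift of \cite{AKM20}, and the Schur complement norms of \cite{CKK18}. The recursion is analyzed for normal matrices in \cite{APP23}; Step 3 in the proof of Lemma~\ref{lem:rcdd} lets us avoid that assumption.

We assume $\log\Lambda\le n$, since otherwise Gaussian elimination suffices. This also permits union bounds over $\polylog\Lambda$ calls. Let $D$ be diagonal with entries between $\Lambda^{-O(1)}$ and $\Lambda^{O(1)}$, and let $\gamma\ge\Lambda^{-O(1)}$. Call $B\ge0$ \emph{admissible} if $B\one$ and $B^\top\one$ are at most $(1-\gamma)D\one$. In that case
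\begin{equation}\label{eq:Q}
 Q_B(x,y):=\tfrac12\norm{x}_D^2+\tfrac12\norm{y}_D^2-x^\top By\ \ge\ \tfrac12\sum_{a,b}B_{ab}(x_a-y_b)^2+\tfrac\gamma2\big(\norm{x}_D^2+\norm{y}_D^2\big).
\end{equation}
We say that $\tilde B\ge0$ \emph{$\delta$-approximates} $B$ if its row and column sums are at most those of $B$ and
\[
 |x^\top(\tilde B-B)y|\le\delta\sqrt{Q_B(x,x')\,Q_B(y',y)}\quad\text{for all }x,x',y,y' .
\]
This implies $Q_{\tilde B}\le(1+\delta)Q_B$, so a constant number of such approximations compose with error $O(\delta)$.

\begin{lemma}\label{lem:sparsify}
Let $W$ be admissible and $\delta\ge1/\polylog\Lambda$. A $\delta$-approximation of $WD^{-1}W$ with $n\polylog\Lambda$ nonzeros can be computed with high probability in $(n+\nnz(W))\polylog\Lambda$ time and $\polylog\Lambda$ depth.
\end{lemma}
\begin{proof}
We use the sampling and patching procedure of \cite[Section 3]{CKP17}. Its input is a matrix $B'\ge0$ with $s$ nonzero rows and columns, whose row and column sums form diagonal matrices $D_{\mathrm r}$ and $D_{\mathrm c}$. Its output $B''\ge0$ has the same sums, has $O(s\log n/\delta'^2)$ nonzeros, and satisfies $|x^\top(B''-B')y|\le\delta'\norm{x}_{D_{\mathrm r}}\norm{y}_{D_{\mathrm c}}$. Each sample independently picks a random row or column and then an entry of it in proportion to weight. The deficits in the sums are filled greedily, which can be done by prefix sums and merging. So the procedure has poly-logarithmic depth.

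Suppose the bipartite graph of $B'$ has normalized spectral gap at least $\lambda$. Since $B''-B'$ has zero row and column sums, we may subtract constants from $x$ and $y$, and obtain
\[
 |x^\top(B''-B')y|\le\frac{\delta'}{\lambda}\Big(\sum_{a,b}B'_{ab}(x_a-x'_b)^2\Big)^{1/2}\Big(\sum_{a,b}B'_{ab}(y'_a-y_b)^2\Big)^{1/2}.
\]
If an admissible $B$ is a sum of such pieces, sampling each piece gives a $(2\delta'/\lambda)$-approximation of $B$, by \eqref{eq:Q} and Cauchy--Schwarz.

We use this twice. First, $WD^{-1}W$ is a sum of $n$ rank-one pieces. They have $\lambda\ge1$ and can be sampled without being formed, leaving $\nnz(W)\polylog\Lambda$ entries. We delete each entry $(a,b)$ smaller than $\gamma\delta\sqrt{D_{aa}D_{bb}}/n$, which adds error $O(\delta)$ by \eqref{eq:Q}. The other entries fall into $O(\log\Lambda)$ classes, within which weights differ by a factor at most $2$.

Second, \cite[Theorem 1.1]{CMPS24} partitions the vertices of a graph into expanders of conductance $1/\polylog n$ that contain at least half of the edges, in near-linear time and poly-logarithmic depth. We apply it $O(\log n)$ times to the bipartite graph of each class, each time to the edges that remain. By Cheeger's inequality the resulting pieces have $\lambda\ge1/\polylog n$, and each vertex is in $\polylog\Lambda$ of them. Sampling these pieces, with $\delta$ reduced by a constant factor throughout, completes the proof.
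\end{proof}

\begin{lemma}\label{lem:rcdd}
If $W$ is admissible, then systems in $D-W$ can be solved with relative $\ell_2$ error $\Lambda^{-O(1)}$, with high probability, in $(n+\nnz(W))\polylog\Lambda$ time and $\polylog\Lambda$ depth.
\end{lemma}
\begin{proof}
Choose $\ell=O(\log\Lambda)$ and $\delta=\frac1{20}(\ell+1)^{-3/2}$ such that $(1-\gamma)^{2^\ell}\le\gamma\delta/2$. Let $W_0=W$, and let $W_j$ be a sparse $\delta$-approximation of $W_{j-1}D^{-1}W_{j-1}$. Put $P_j=D^{-1/2}W_jD^{-1/2}$ and $P=P_0$. The row and column sums of $W_j$ are at most $(1-\gamma)^{2^j}D\one$, so $\norm{P_j}_2\le(1-\gamma)^{2^j}$. By \eqref{eq:Q} we may take $W_\ell=0$. Define
\[
 Z_\ell=I,\qquad Z_j=\tfrac12\big(I+(I+P_j)Z_{j+1}(I+P_j)\big).
\]
Applying $Z_0$ takes $O(\ell)$ sparse multiplications. Let $[x]_j^2=2^{-j}x^\top(I-P^{2^j})x$ and $[x]^2=\sum_{j=0}^\ell[x]_j^2$, so that $\gamma\norm{x}_2^2\le[x]^2\le4\norm{x}_2^2$. We show that $I-Z_0(I-P)$ contracts the norm $[\cdot]$ by a factor $1/2$. Then $O(\log\Lambda)$ steps of Richardson iteration, preconditioned by $Z_0$, prove the lemma.

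\emph{Step 1: the cycle lift.} Take copies of $[n]$, called layers, indexed by $\mathbb Z/2^\ell\mathbb Z$. Let $C_j$ be the union of the layers whose index is divisible by $2^j$. For an $n\times n$ matrix $B$, let $L_j(B)$ be the matrix on $C_j$ given by $(L_j(B)x)_t=x_t-Bx_{t+2^j}$. Its Schur complement onto $C_{j+1}$ is $L_{j+1}(B^2)$. Let $L=L_0(P)$ and $E_j=L_j(P_j)-L_j(P_{j-1}^2)$. Padding with zeros, put $\tilde L=L+\sum_{j=1}^\ell E_j$. The Schur complement of $\tilde L$ onto $C_j$ is $L_j(P_j)+\sum_{i>j}E_i$. Let $J=2^{-\ell/2}\,\one\otimes I$. The block inverse formula, applied at each level, gives $J^\top\tilde L^{-1}J=Z_0$.

\emph{Step 2: the error in the lift.} For matrices with positive definite symmetric parts, write $S\sim_\alpha S'$ if $|x^\top(S-S')y|\le\alpha\norm{x}_S\norm{y}_{S'}$ for all $x,y$. Taking $x=y$ shows that the two quadratic forms then agree within a factor $e^\alpha$. The relation passes to principal submatrices. It also passes to inverses, because
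\[
 x^\top(S^{-1}-S'^{-1})y=(S^{-\top}x)^\top(S'-S)(S'^{-1}y),
\]
while $\norm{S^{-\top}x}_S=\norm{x}_{S^{-1}}$ and $\norm{S'^{-1}y}_{S'}=\norm{y}_{S'^{-1}}$. Hence it passes to Schur complements.

Summing the approximation inequality over the layers gives $|x^\top E_jy|\le\delta\norm{x}_S\norm{y}_S$ for $S=L_j(P_{j-1}^2)$. So $L_j(P_{j-1}^2)\sim_{2\delta}L_j(P_j)$. Take Schur complements onto $C_j$ of these relations for the earlier levels. They show that the quadratic form of $L_j(P_{j-1}^2)$ is within a factor $e^{2\delta\ell}\le2$ of that of $S_j:=L_j(P^{2^j})$. Let $U_j$ be the symmetric part of $S_j$, padded with zeros. Then $E_j=U_j^{1/2}\Delta_jU_j^{1/2}$ with $\norm{\Delta_j}_2\le2\delta$.

We claim that $\norm{U_i^{1/2}L^{-1}U_j^{1/2}}_2\le1$. By transposing, we may assume $i\le j$. Let $b=U_j^{1/2}u$ and $x=L^{-1}b$. Since $b$ is supported on $C_j\subseteq C_i$ and $S_i$ is the Schur complement of $L$ onto $C_i$, we have $S_ix_{C_i}=b_{C_i}$. The same holds for $j$. Hence $\norm{x}_{U_i}^2=x^\top b=\norm{x}_{U_j}^2$. As $x^\top b\le\norm{x}_{U_j}\norm{u}_2$, the claim follows.

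Stack $U_0^{1/2},\dots,U_\ell^{1/2}$ into a matrix $U$. Then $\tilde L=L+U^\top\Delta U$ with $\norm{\Delta}_2\le2\delta$, and $\norm{UL^{-1}U^\top}_2\le\ell+1$. The Woodbury identity gives $\tilde L^{-1}=L^{-1}-L^{-1}U^\top\Delta'UL^{-1}$ with $\norm{\Delta'}_2\le4\delta$. We have $LJ=J(I-P)$, $J^\top L=(I-P)J^\top$, and $\norm{UJx}_2=[x]$. With $\mathcal E=J^\top U^\top\Delta'UJ$, this yields
\begin{equation}\label{eq:error}
 I-Z_0(I-P)=(I-P)^{-1}\mathcal E,\qquad|x^\top\mathcal Ey|\le4\delta\,[x][y].
\end{equation}

\emph{Step 3: bounding $(I-P)^{-1}$.} Let $\Pi_j=2^{-j}\sum_{0\le t<2^j}P^t$. For every $z$ and $i$,
\begin{equation}\label{eq:split}
 2^{i+1}[z]_i^2=\norm{(I-P^{2^i})z}_2^2+\big(\norm{z}_2^2-\norm{P^{2^i}z}_2^2\big),
\end{equation}
and both terms are nonnegative quadratic forms. Take $z=\Pi_jx$ and $s=\max\{i,j\}$, where $i,j\le\ell$. Since $(I-P^{2^i})\Pi_j=2^{i-s}\Pi_{\min\{i,j\}}(I-P^{2^s})$, the first term is at most $2^{i-s}\norm{(I-P^{2^s})x}_2^2$. The sequence $a_t=\norm{P^tx}_2^2$ is non-increasing. By convexity and telescoping, the second term is at most
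\[
 2^{-j}\sum_{0\le t<2^j}(a_t-a_{t+2^i})\le2^{i-s}(a_0-a_{2^{s+1}}).
\]
Applying \eqref{eq:split} to $x$ at levels $s$ and $s+1$ gives $[\Pi_jx]_i^2\le[x]_s^2+2[x]_{s+1}^2\le5[x]^2$. Here we used $[x]_{\ell+1}^2\le2[x]_\ell^2$, which holds because $\norm{P^{2^\ell}}_2\le1/2$. Replacing $P$ by $P^\top$ does not change the norms, so $[\Pi_j^\top x]\le\sqrt{5(\ell+1)}\,[x]$.

Finally, let $x=(I-P)^{-1}\mathcal Ey$. Since $2^{-j}(I-P^{2^j})=\Pi_j(I-P)$, \eqref{eq:error} gives
\[
 [x]^2=\sum_{j=0}^\ell(\Pi_j^\top x)^\top\mathcal Ey\le4\sqrt5\,\delta(\ell+1)^{3/2}[x][y]\le\tfrac12[x][y].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solver}]
We use the homotopy of \cite{AJSS19}. Let $M_\alpha=M+\alpha I$ with $0<\alpha\le\Lambda^{O(1)}$. Suppose we know $p,q$ such that all entries of $M_\alpha^\top p$ and $M_\alpha q$ lie in $[1/2,3/2]$. Then the entries of $p,q$ lie between $\Lambda^{-O(1)}$ and $\Lambda^{O(1)}$, and $\diag(p)M_\alpha\diag(q)=D-W$ with $W$ admissible. So Lemma~\ref{lem:rcdd} solves systems in $M_\alpha$ and $M_\alpha^\top$. For $\alpha=2\Lambda^2$ we can take $p=q=\one/\alpha$.

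To halve $\alpha$, we use the series $M_{\alpha/2}^{-1}=\sum_{t\ge0}2^{-t}(\alpha M_\alpha^{-1})^tM_\alpha^{-1}$. The vector $v=M^{-1}\one$ has entries in $[1/\Lambda,\Lambda^2]$ and satisfies $\alpha M_\alpha^{-1}v\le v$. Hence $\norm{(\alpha M_\alpha^{-1})^t}_\infty\le\Lambda^3$ for all $t$, and likewise for the transpose. Thus $O(\log\Lambda)$ terms suffice to obtain $p,q$ for $\alpha/2$, and solver errors are amplified by at most $\Lambda^{O(1)}$. After $O(\log\Lambda)$ halvings, $\norm{M_\alpha^{-1}-M^{-1}}_2\le\alpha\Lambda^2\le1/(2\Lambda)$. One more solve in $M_\alpha$ gives $u$.
\end{proof}

\end{document}
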